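\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\Hplus}{\opH^+}
\newcommand{\Lzero}{L_{\ol{0}}}
\newcommand{\Lone}{L_{\ol{1}}}
\newcommand{\gone}{\mathfrak{g}_{\ol{1}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomological finite generation via the de Rham complex]{Cohomological finite generation for restricted Lie superalgebras via the de Rham complex}
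\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drupieski's theorem that a finite-dimensional restricted Lie superalgebra in characteristic $p>2$ has finitely-generated cohomology. The proof resolves the trivial module by the de Rham complex of an exterior algebra, and then uses only long exact sequences and the graded Nakayama lemma. We then use the same complex to deduce finite generation for infinitesimal supergroup schemes from the purely even results of Friedlander and Suslin, without recourse to strict polynomial superfunctors.
\end{abstract}

\maketitle

\section{Introduction}

Support varieties for a finite-dimensional Hopf algebra become available once its cohomology is known to be finitely-generated, and Etingof and Ostrik \cite{EO} have conjectured that this is always so. Friedlander and Parshall \cite{FP} settled the case of restricted enveloping algebras, and Friedlander and Suslin \cite{FS} that of all finite group schemes. The corresponding results for superalgebras are due to Drupieski. Let $L$ be a finite-dimensional restricted Lie superalgebra over a field $k$ of characteristic $p>2$, with restricted enveloping superalgebra $V(L)$. Drupieski proved that $\Hbul(V(L),k)$ is a finitely-generated algebra, and that $\Hbul(V(L),M)$ is a finite module over it for each finite-dimensional supermodule $M$ \cite[Theorem 3.5.4]{Dru1}. He also proved the same statements for infinitesimal supergroup schemes, conditionally on the existence of certain extension classes for $GL(m|n)$ \cite[Theorem 5.4.2]{Dru1}. He later constructed those classes by computing extension groups between strict polynomial superfunctors \cite{Dru2}.

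The difficulty in the theorem for $V(L)$ is to produce the cohomology classes that account for the odd part of $L$. In \cite{Dru1} they first appear as $p$-th powers in a spectral sequence. To show that they survive, one builds May's resolution \cite{May} from an inductively defined twisting cochain, maps it to the bar resolution, follows individual monomials through the map, and compares two spectral sequences. The later paper \cite{Dru2} builds on this argument.

In this paper we obtain the classes directly as chain maps. The module coinduced from the trivial module for $V(\Lzero)$ is an exterior algebra $\Lambda(\xi_1,\ldots,\xi_t)$, on which $L$ acts by superderivations. Its de Rham complex $\Omega$ is a resolution of $k$ in every characteristic. Derivations kill $p$-th powers, so multiplication by $(d\xi_j)^{2p}$ is a $V(L)$-linear endomorphism of $\Omega$, and hence a cohomology class. The quotient of $\Omega$ by these elements is a finite complex whose terms are summands of coinduced modules, and this reduces the theorem to a statement about the ordinary Lie algebra $\Lzero$.

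The paper is arranged as follows. Section \ref{section:prelim} fixes conventions. Section \ref{section:Lie} contains the whole proof for $V(L)$ (Theorem \ref{theorem:main}). It works over any field of characteristic $p>2$, involves no spectral sequence, and assumes no earlier finite generation theorem, not even the one in \cite{FP}. The origins of its ingredients are discussed in Remarks \ref{remark:even} and \ref{remark:odd}. Section \ref{section:groups}, which is not needed for Theorem \ref{theorem:main}, proves the conclusion of \cite[Theorem 5.4.2]{Dru1} unconditionally (Theorem \ref{theorem:infinitesimal}). Like that theorem, it takes the results of \cite{FS} as input. The one further step is to lift the Friedlander--Suslin classes from $GL_m\times GL_n$ to $GL(m|n)$, and the complex $\Omega$ shows that the obstructions vanish for reasons of parity. No result of \cite{Dru1} or \cite{Dru2} is used in our proofs.

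\section{Preliminaries} \label{section:prelim}

\subsection{Graded objects}

Throughout, $k$ is a field of characteristic $p>2$. We write $\deg(a)$ for the cohomological degree of a homogeneous element and $\ol{a}$ for its parity. Interchanging $a$ and $b$ introduces the sign $(-1)^{\deg(a)\deg(b)+\ol{a}\cdot\ol{b}}$, and \emph{graded-commutative} refers to this rule. Homomorphisms and differentials preserve parity. When $p=3$, the axioms for a Lie superalgebra include $[y,[y,y]]=0$ for odd $y$, so that the PBW theorem holds. A module is \emph{finite} if it is finitely-generated.

\begin{lemma} \label{lemma:Nakayama}
Let $R$ be a finitely-generated, commutative, nonnegatively graded $k$-algebra, and let $\zeta\in R$ be homogeneous of positive degree. Let $X\to Y$ be a homomorphism of nonnegatively graded $R$-modules with kernel $\zeta X$. If $Y$ is finite over $R$, then so is $X$.
\end{lemma}

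\begin{proof}
Since $R$ is noetherian, $X/\zeta X\subset Y$ has finitely many homogeneous generators. Homogeneous lifts of them generate $X$, by induction on the degree.
\end{proof}

\subsection{Cohomology}

Let $B$ be an augmented superalgebra, let $D(B)$ be the derived category of left $B$-supermodules, and let $X$ be a supermodule or a bounded below complex of supermodules. The superspace $\opH^n(B,X)$ has even part $\Hom_{D(B)}(k,X[n])$, and its odd part is the same group for the parity shift of $X$. The Yoneda product makes $\Hbul(B,X)$ a right $\Hbul(B,k)$-module, compatibly with pullback along homomorphisms of augmented superalgebras.

Suppose $B$ is a cocommutative Hopf superalgebra. Then $\Hbul(B,k)$ is graded-commutative \cite[\S3]{MPSW}, so
\[ \textstyle
\Hplus(B):=\bigoplus_{n\geq 0}\opH^{2n}(B,k)_{\ol{0}}
\]
is a commutative ring in the ordinary sense. The Yoneda action of a class $\zeta:k\to k[2n]$ on $\Hbul(B,X)$ agrees with its cup product action, which is the map induced by $\zeta\otimes\id_X$. The long exact sequence attached to a short exact sequence of complexes is $\Hplus(B)$-linear.

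\section{Cohomology for restricted Lie superalgebras} \label{section:Lie}

Let $L$ be a finite-dimensional restricted Lie superalgebra over $k$. Choose bases $x_1,\ldots,x_s$ for $\Lzero$ and $y_1,\ldots,y_t$ for $\Lone$, and set $U=U(L)$, $V=V(L)$, and $V_0=V(\Lzero)$. The elements $z_i=x_i^p-x_i^{[p]}$ are central in $U$, and $V=U/(z_1,\ldots,z_s)$. By the PBW theorem, both $U$ and $U(\Lzero)$ are free modules over the polynomial ring $k[z_1,\ldots,z_s]$.

\subsection{The even subalgebra}

Let $B$ be an augmented superalgebra with augmentation ideal $I$, let $z\in I$ be an even central element that is not a zero divisor, and set $\ol{B}=B/zB$. Since $zB/zI\cong k$, there is an exact sequence of $\ol{B}$-supermodules
\begin{equation} \label{eq:extension}
0\to k\xrightarrow{\,1\mapsto z\,} I/zI\to\ol{B}\to k\to 0.
\end{equation}
Denote its class by $\chi(B,z)\in\opH^2(\ol{B},k)_{\ol{0}}$. If $(B',z')$ is a second such pair, then a homomorphism $B\to B'$ of augmented superalgebras with $z\mapsto z'$ induces a map between the sequences \eqref{eq:extension} that is the identity at both ends. It therefore pulls $\chi(B',z')$ back to $\chi(B,z)$.

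\begin{lemma} \label{lemma:Gysin}
For each $\ol{B}$-supermodule $N$, the kernel of the inflation map $\Hbul(\ol{B},N)\to\Hbul(B,N)$ is $\Hbul(\ol{B},N)\cdot\chi(B,z)$.
\end{lemma}

\begin{proof}
Multiplication by $z$ is injective on $I$ and on $B$, so $\Tor_n^B(\ol{B},-)$ vanishes on both for $n>0$. Applying $\ol{B}\otimes_B-$ to the resolution $I\to B$ of $k$, we see that the complex $K=(I/zI\to\ol{B})$, placed in degrees $-1$ and $0$, represents $\ol{B}\otimes_B^{\mathbf{L}}k$. By \eqref{eq:extension} there is a distinguished triangle
\[
k[1]\to K\to k\xrightarrow{\pm\chi(B,z)}k[2].
\]
Apply $\Hom_{D(\ol{B})}(-,N[n])$. By adjunction $\Hom_{D(\ol{B})}(K,N[n])=\Hom_{D(B)}(k,N[n])$, and the counit $K\to k$ induces inflation. This proves the claim for even classes, and a parity shift of $N$ gives it for odd classes.
\end{proof}

For $1\leq i\leq s$ set $U_i=U/(z_\ell:\ell\neq i)$. Then $z_i$ is not a zero divisor in $U_i$, and $U_i/z_iU_i=V$. Define
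\[
\chi_i=\chi(U_i,z_i)\in\opH^2(V,k)_{\ol{0}}.
\]

\begin{proposition} \label{proposition:even}
For each finite-dimensional $V_0$-supermodule $N$, the cohomology $\Hbul(V_0,N)$ is finite over the subalgebra $R=k[\chi_1,\ldots,\chi_s]$ of $\Hplus(V)$, acting via restriction.
\end{proposition}

\begin{proof}
Set $B_i=U(\Lzero)/(z_1,\ldots,z_i)$, so that $B_0=U(\Lzero)$ and $B_s=V_0$. Let $R$ act on $\Hbul(B_i,N)$ by pullback along $B_i\to V$. The inclusion $U(\Lzero)\subset U$ induces a homomorphism $B_{i-1}\to U_i$ with $z_i\mapsto z_i$, so $\chi_i$ pulls back to $\chi(B_{i-1},z_i)\in\opH^2(B_i,k)$. By Lemma \ref{lemma:Gysin}, the $R$-linear map
\[
\Hbul(B_i,N)\to\Hbul(B_{i-1},N)
\]
has kernel $\Hbul(B_i,N)\cdot\chi_i$. Now $\Hbul(B_0,N)$ is finite-dimensional, because it is computed by the Chevalley--Eilenberg complex $\Hom_k(\Lambda^\bullet(\Lzero),N)$. Lemma \ref{lemma:Nakayama} and induction on $i$ show that each $\Hbul(B_i,N)$ is finite over $R$.
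\end{proof}

\begin{remark} \label{remark:even}
For $L=\Lzero$ this is the theorem of Friedlander and Parshall \cite{FP}, and the classes $\chi_i$ go back to Hochschild \cite{Hoc}. Removing one central relation at a time is the method of Gulliksen \cite{Gul}. Negron and Pevtsova \cite{NP} prove a general noncommutative result of this kind for quotients of algebras of finite global dimension. It does not apply to the quotient $U\to V$ in general, since $U$ can have infinite global dimension.
\end{remark}

\subsection{The de Rham complex} \label{subsection:deRham}

Let $A=\Hom_{V_0}(V,k)=(V/\Lzero V)^*$ be the coinduced module. By the PBW theorem, the coalgebra $V/\Lzero V$ has as a basis the monomials $y_{j_1}\cdots y_{j_n}$ with $j_1<\cdots<j_n$. The $y_j$ are primitive, so the coproduct of such a monomial is given by the same formula as in an exterior algebra. Dualizing, $A=\Lambda(\xi_1,\ldots,\xi_t)$ is an exterior algebra on odd generators. The elements of $L$, being primitive, act on $A$ by superderivations.

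Let $\Omega$ be the de Rham complex of $A$. This is the free graded-commutative superalgebra on odd elements $\xi_j$ of degree $0$ and odd elements $d\xi_j$ of degree $1$, with the differential $d$ that sends $\xi_j$ to $d\xi_j$. By the sign rule the $d\xi_j$ commute with one another, so
\[
\Omega=\Lambda(\xi_1,\ldots,\xi_t)\otimes k[d\xi_1,\ldots,d\xi_t],\qquad\Omega^0=A.
\]
A superderivation $D$ of $A$ extends uniquely to a degree-preserving superderivation of $\Omega$ that commutes with $d$, by the rule $D(d\xi_j)=d(D\xi_j)$. By uniqueness, the extension respects supercommutators and $p$-th powers of even derivations. Thus $V$ acts on $\Omega$, and the unit, product, and differential of $\Omega$ are $V$-linear. Set $\theta_j=(d\xi_j)^{2p}$.

\begin{lemma} \label{lemma:deRham}
The complex $\Omega$ has the following properties.
\begin{enumerate}
\item The unit $k\to\Omega$ is a quasi-isomorphism.
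\item The $\theta_j$ are central $V$-invariant cocycles, and $\Omega$ is free of finite rank over the polynomial ring $k[\theta_1,\ldots,\theta_t]$.
\item For each $V$-supermodule $N$, there is an $\Hplus(V)$-linear isomorphism $\Hbul(V,A\otimes N)\cong\Hbul(V_0,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=1$, part (1) holds because $d$ sends $\xi(d\xi)^n$ to $(d\xi)^{n+1}$ for all $n\geq0$. The general case follows from the K\"unneth formula.

The element $\eta=(d\xi_j)^2$ is a cocycle of even degree and even parity, and is therefore central. For $u\in L$ we get $u.\theta_j=u.\eta^p=p\,\eta^{p-1}(u.\eta)=0$. The freeness in (2) is clear.

Finally, $A\otimes N\cong\Hom_{V_0}(V,N)$ by the tensor identity, and $V$ is free over $V_0$, so (3) is Shapiro's lemma. The isomorphism is restriction to $V_0$ followed by the map induced by the augmentation $A\to k$, and hence is $\Hplus(V)$-linear.
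\end{proof}

By (2), multiplication by $\theta_j$ is a $V$-linear chain map $\Omega\to\Omega[2p]$. By (1), it corresponds to a morphism $k\to k[2p]$ in $D(V)$, that is, to a class $\zeta_j\in\opH^{2p}(V,k)_{\ol{0}}$.

\subsection{Finite generation}

\begin{proposition} \label{proposition:reduction}
Let $R\subset\Hplus(V)$ be a finitely-generated graded subalgebra such that $\Hbul(V_0,N)$ is finite over $R$ for every finite-dimensional $V$-supermodule $N$. Then $\Hbul(V,M)$ is finite over $R[\zeta_1,\ldots,\zeta_t]\subset\Hplus(V)$ for every finite-dimensional $V$-supermodule $M$.
\end{proposition}

\begin{proof}
For $0\leq j\leq t$, set $X_j=\Omega/(\theta_1,\ldots,\theta_j)\otimes M$. The complex $X_t$ is finite-dimensional. Each of its terms $N$ is an $A$-module, and the action map $A\otimes N\to N$ is $V$-linear and is split by the $V$-linear map $n\mapsto1\otimes n$. So $\Hbul(V,N)$ is a direct summand of $\Hbul(V,A\otimes N)\cong\Hbul(V_0,N)$, and is finite over $R$. Since $R$ is noetherian and $X_t$ has finitely many terms, the long exact sequences for the filtration of $X_t$ by degree show that $\Hbul(V,X_t)$ is finite over $R$.

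Let the polynomial ring $R[T_1,\ldots,T_t]$ act on each $\Hbul(V,X_j)$, with $T_i$ of degree $\deg(\theta_i)$ acting by the map that multiplication by $\theta_i$ induces. Lemma \ref{lemma:deRham}(2) gives exact sequences of complexes
\[
0\to X_{j-1}[-\deg(\theta_j)]\xrightarrow{\theta_j}X_{j-1}\to X_j\to0,
\]
so the $R[T_1,\ldots,T_t]$-linear map $\Hbul(V,X_{j-1})\to\Hbul(V,X_j)$ has kernel $T_j\Hbul(V,X_{j-1})$. By Lemma \ref{lemma:Nakayama} and descending induction on $j$, the module $\Hbul(V,X_0)$ is finite over $R[T_1,\ldots,T_t]$. Finally, the quasi-isomorphism $M\to\Omega\otimes M=X_0$ identifies $\zeta_j\otimes\id_M$ with $\theta_j\otimes\id_M$ in $D(V)$. Thus $\Hbul(V,X_0)=\Hbul(V,M)$, with $T_j$ acting as $\zeta_j$.
\end{proof}

\begin{theorem} \label{theorem:main}
Let $L$ be a finite-dimensional restricted Lie superalgebra over any field $k$ of characteristic $p>2$. Then $\Hbul(V(L),k)$ is a finitely-generated $k$-algebra, and $\Hbul(V(L),M)$ is finite over $\Hbul(V(L),k)$ for every finite-dimensional $V(L)$-supermodule $M$.
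\end{theorem}

\begin{proof}
By Propositions \ref{proposition:even} and \ref{proposition:reduction}, $\Hbul(V,M)$ is finite over the subalgebra $k[\chi_1,\ldots,\chi_s,\zeta_1,\ldots,\zeta_t]$ of $\Hbul(V,k)$. For $M=k$, the $\chi_i$ and $\zeta_j$ together with a finite set of module generators generate $\Hbul(V,k)$ as an algebra.
\end{proof}

\begin{remark} \label{remark:odd}
The complex $\Omega$ is a coinduced form of the relative Koszul resolution for the pair $(L,\Lzero)$. In characteristic zero, Boe, Kujawa, and Nakano \cite[\S2.5]{BKN} used the relative cochain complex to identify the relative cohomology ring with $S(\Lone^*)^{\Lzero}$, and to prove finite generation for classical Lie superalgebras by invariant theory. The idea that $p$-th powers of odd linear forms should supply the missing classes is Drupieski's. He observed that they are cocycles for $U(L)$ \cite[Theorem 3.2.4]{Dru1}, and he used a super de Rham complex of functors in \cite{Dru2}. The point here is to take the $p$-th powers in a commutative algebra that is already a resolution of $k$ over $V(L)$, so that no lifting from $U(L)$ or from a spectral sequence is required.
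\end{remark}

\section{Cohomology for supergroup schemes} \label{section:groups}

Cohomology commutes with extension of the ground field, and finite generation descends along such extensions. In this section we may therefore assume that $k$ is algebraically closed. All representations are rational. If $G$ is a finite supergroup scheme, its representations are the supermodules for the cocommutative Hopf superalgebra $k[G]^*$, and we write $\Hplus(G)$ for $\Hplus(k[G]^*)$.

\subsection{The de Rham complex for a supergroup scheme}

Let $G$ be an affine algebraic supergroup scheme, let $G_0$ be its underlying purely even subgroup, and set $\mathfrak{g}=\Lie(G)$. By \cite[Theorem 4.5]{Mas}, there is an isomorphism
\[
k[G]\cong k[G_0]\otimes\Lambda(\gone^*)
\]
of augmented superalgebras and of left $k[G_0]$-comodules. Hence $A:=\ind_{G_0}^G(k)$ is an exterior algebra $\Lambda(\xi_1,\ldots,\xi_t)$, and $\ind_{G_0}^G(N)\cong N\otimes A$ as $A$-modules, naturally in the $G_0$-supermodule $N$. In particular, induction is exact, so that Shapiro's lemma $\Hbul(G,\ind_{G_0}^G(N))\cong\Hbul(G_0,N)$ holds; cf.\ \cite[I.4.6]{Jan}.

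Form the de Rham complex $\Omega$ of $A$ as in Section \ref{subsection:deRham}. For each commutative superalgebra $C$, the group $G(C)$ acts by automorphisms on $A\otimes C$, and hence on its de Rham complex $\Omega\otimes C$ over $C$. So $\Omega$ is a resolution of $k$ by $G$-supermodules, with $G$-linear product.

\begin{lemma} \label{lemma:specseq}
For each $G$-supermodule $N$ there is a first quadrant spectral sequence
\[
E_1^{j,q}=\opH^q(G_0,S^j(\gone^*)\otimes N)\Rightarrow\opH^{j+q}(G,N),
\]
whose edge map $\opH^q(G,N)\to E_1^{0,q}$ is restriction. Here $S^j$ is the ordinary symmetric power.
\end{lemma}

\begin{proof}
The augmentation ideal $\fm$ of $A$ is $G_0$-stable, and $d$ induces isomorphisms of $G_0$-modules $\gone^*\cong\fm/\fm^2\cong\Omega^1/\fm\Omega^1$. Thus $\Omega^j/\fm\Omega^j\cong S^j(\gone^*)$. Frobenius reciprocity gives a $G$-linear map $\Omega^j\to\ind_{G_0}^G(S^j(\gone^*))$, which is $A$-linear because the product of $\Omega$ is $G$-linear. It is a map of finite free $A$-modules that is bijective modulo the nilpotent ideal $\fm$, so it is bijective. By the tensor identity and Shapiro's lemma, $\opH^q(G,\Omega^j\otimes N)\cong\opH^q(G_0,S^j(\gone^*)\otimes N)$. Now take the hypercohomology spectral sequence of $\Omega\otimes N$. Its edge map is induced by $N\to A\otimes N$, which becomes restriction under Shapiro's lemma.
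\end{proof}

Recall that a finite supergroup scheme $G$ is \emph{infinitesimal of height $\leq r$} if $f^{p^r}=0$ for all $f$ in the augmentation ideal of $k[G]$.

\begin{lemma} \label{lemma:reductionG}
Let $G$ be infinitesimal of height $\leq r$. Then Proposition \ref{proposition:reduction} holds with $G$ and $G_0$ in place of $V$ and $V_0$, for suitable classes $\zeta_j\in\opH^{2p^r}(G,k)_{\ol{0}}$.
\end{lemma}

\begin{proof}
The proof of the proposition uses only the three properties in Lemma \ref{lemma:deRham}. We have (1) and (3) already. For (2), set $\eta=(d\xi_j)^2$ and $\theta_j=\eta^{p^r}$. Only the invariance of $\theta_j$ needs proof. The coaction $\Omega\to\Omega\otimes k[G]$ is an algebra homomorphism, and it sends $\eta$ to $\eta\otimes1+\sum_i\omega_i\otimes f_i$, with the $f_i$ in the augmentation ideal. The summands have degree $2$ and even parity, so they commute. Since $f_i^{p^r}=0$, the image of $\theta_j$ is $\theta_j\otimes1$.
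\end{proof}

\subsection{Lifting the Friedlander--Suslin classes}

Let $\cP$ be the category of ordinary strict polynomial functors, and let $I^{(r)}\in\cP$ be the $r$-th Frobenius twist. Write $\nabla_\lambda$ and $\Delta_\lambda$ for the Schur and Weyl functors attached to a partition $\lambda$, so that $\nabla_\lambda(X^*)\cong(\Delta_\lambda X)^*$. We quote five purely even results, in which $X$ and $Y$ denote finite-dimensional vector spaces.
\begin{enumerate}
\item[(a)] $S^a(X\otimes Y)$ has a natural filtration with factors $\nabla_\lambda X\otimes\nabla_\lambda Y$, for $|\lambda|=a$ \cite[III.1.4]{ABW}.
\item[(b)] For $|\lambda|,|\mu|\leq\dim X$, the space $\Ext^\bullet_{GL(X)}(\Delta_\lambda X,\nabla_\mu X)$ is $k$, in degree $0$, if $\lambda=\mu$, and is zero otherwise \cite[II.4.13]{Jan}.
\item[(c)] If $\Phi,\Psi\in\cP$ are homogeneous of the same degree, at most $\dim X$, then $\Ext^\bullet_{\cP}(\Phi,\Psi)\cong\Ext^\bullet_{GL(X)}(\Phi X,\Psi X)$ \cite[Corollary 3.13]{FS}.
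\item[(d)] If $\Phi,\Phi',\Psi\in\cP$ are homogeneous, and the component of bidegree $(\deg\Phi,\deg\Phi')$ in the bifunctor $\Psi(X\oplus Y)$ has the form $\Psi_1X\otimes\Psi_2Y$, then
\[
\Ext^\bullet_{\cP}(\Phi\otimes\Phi',\Psi)\cong\Ext^\bullet_{\cP}(\Phi,\Psi_1)\otimes\Ext^\bullet_{\cP}(\Phi',\Psi_2).
\]
This is the sum--diagonal adjunction followed by the K\"unneth formula; see the proof of \cite[Theorem 1.7]{FFSS}.
\item[(e)] $\Ext^\bullet_{\cP}(I^{(r)},I^{(r)})$ vanishes in odd degrees \cite[Theorem 4.5]{FS}.
\end{enumerate}

Let $\G=GL(m|n)$. Then $\G_0=GL(W)\times GL(W')$, with $\dim W=m$ and $\dim W'=n$, and $\gone^*\cong(W\otimes W'^*)\oplus(W^*\otimes W')$. For $r\geq1$, the $p^r$-power map on $k[\G]$ kills the ideal generated by the odd elements, so it defines a homomorphism $\G\to\G_0^{(r)}$. Through this homomorphism, the $\G_0$-module $\gl_{m+n}^{(r)}=\End(W\oplus W')^{(r)}$ extends to a purely even $\G$-supermodule.

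\begin{proposition} \label{proposition:lift}
Suppose $m,n\geq2p^r$. Then for even $q<2p^r$, the restriction map
\[
\opH^q(\G,\gl_{m+n}^{(r)})\to\opH^q(\G_0,\gl_{m+n}^{(r)})
\]
is surjective.
\end{proposition}

\begin{proof}
The coefficient module is the direct sum of its four matrix blocks. The off-diagonal blocks have no $\G_0$-cohomology, because the center of $GL(W)$ acts on each by a nontrivial character. The argument for the two diagonal blocks is the same, so we treat $N=\End(W)^{(r)}$. In the spectral sequence of Lemma \ref{lemma:specseq}, the differentials leaving position $(0,q)$ land in the positions $(j,q+1-j)$ with $1\leq j\leq q+1<2p^r$. These have odd total degree. It therefore suffices to show for $j<2p^r$ that $E_1^{j,\ell}=0$ unless $j$ and $\ell$ are both even.

By (a), the $\G_0$-module $S^j(\gone^*)$ has a filtration with factors
\[
\Hom_k(\Delta_\mu W,\nabla_\lambda W)\otimes\Hom_k(\Delta_\lambda W',\nabla_\mu W'),\qquad|\lambda|+|\mu|=j.
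\]
By the K\"unneth formula, the tensor product of such a factor with $N$ has $\G_0$-cohomology
\begin{equation} \label{eq:factor}
\Ext^\bullet_{GL(W)}(\Delta_\mu W\otimes W^{(r)},\nabla_\lambda W\otimes W^{(r)})\otimes\Ext^\bullet_{GL(W')}(\Delta_\lambda W',\nabla_\mu W').
\end{equation}
By (b), this vanishes unless $\lambda=\mu$. In that case $j=2|\lambda|$ is even, $|\lambda|<p^r$, and by (b) and (c) the space \eqref{eq:factor} is $\Ext^\bullet_{\cP}(\Delta_\lambda\otimes I^{(r)},\nabla_\lambda\otimes I^{(r)})$. Because $|\lambda|<p^r$, the component of bidegree $(|\lambda|,p^r)$ in $\nabla_\lambda(X\oplus Y)\otimes(X^{(r)}\oplus Y^{(r)})$ is just $\nabla_\lambda X\otimes Y^{(r)}$. So by (d), the space \eqref{eq:factor} is
\[
\Ext^\bullet_{\cP}(\Delta_\lambda,\nabla_\lambda)\otimes\Ext^\bullet_{\cP}(I^{(r)},I^{(r)}),
\]
which is concentrated in even degrees by (b), (c), and (e). The required vanishing passes from the filtration factors to $S^j(\gone^*)$.
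\end{proof}

\begin{remark}
The last isomorphism in the proof is a special case of Touz\'e's results on cup products \cite{Tou}. That the classes of Friedlander and Suslin lift to $GL(m|n)$ was first shown in \cite{Dru2}, as part of a complete calculation of the Yoneda algebra of the Frobenius twist superfunctor. Proposition \ref{proposition:lift} does not recover that calculation.
\end{remark}

\subsection{Cohomology for infinitesimal supergroup schemes}

We use the following form of the Friedlander--Suslin theorem \cite[Theorems 1.2 and 1.5]{FS}. Let $r\geq1$, and let $d>1$ be prime to $p$. There exist classes $e_i\in\opH^{2p^{i-1}}(GL_d,\gl_d^{(r)})$ for $1\leq i\leq r$, denoted $e_i^{(r-i)}$ in \cite{FS}, with the following property. Let $H\subset GL_d$ be an infinitesimal subgroup scheme of height $\leq r$, so that $e_i|_H\in\opH^{2p^{i-1}}(H,k)\otimes\gl_d^{(r)}$. Then for every finite-dimensional $H$-module $N$, the cohomology $\Hbul(H,N)$ is finite over the algebra generated by the matrix entries of $e_1|_H,\ldots,e_r|_H$.

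\begin{theorem} \label{theorem:infinitesimal}
Let $G$ be an infinitesimal supergroup scheme over a field $k$ of characteristic $p>2$. Then $\Hbul(G,k)$ is a finitely-generated $k$-algebra, and $\Hbul(G,M)$ is finite over $\Hbul(G,k)$ for every finite-dimensional $G$-supermodule $M$.
\end{theorem}

\begin{proof}
Choose $r\geq1$ such that $G$ has height $\leq r$, and use the regular representation to embed $G$ as a closed subgroup of some $\G=GL(m|n)$. Enlarging $m$ and $n$, assume that $m,n\geq2p^r$ and that $d=m+n$ is prime to $p$. Then $G_0\subset\G_0\subset GL_d$. By Proposition \ref{proposition:lift}, each $e_i|_{\G_0}$ lifts to a class $\widetilde{e}_i\in\opH^{2p^{i-1}}(\G,\gl_d^{(r)})$. We may take $\widetilde{e}_i$ to be even, since restriction preserves parity.

As $G$ has height $\leq r$, it acts trivially on $\gl_d^{(r)}$. Let $R\subset\Hplus(G)$ be the subalgebra generated by the matrix entries of the classes $\widetilde{e}_i|_G$. These entries restrict to the matrix entries of the $e_i|_{G_0}$. So by the Friedlander--Suslin theorem, $\Hbul(G_0,N)$ is finite over $R$ for every finite-dimensional $G_0$-supermodule $N$. By Lemma \ref{lemma:reductionG}, $\Hbul(G,M)$ is finite over the finitely-generated algebra $R[\zeta_1,\ldots,\zeta_t]\subset\Hplus(G)$. Both assertions follow, as in the proof of Theorem \ref{theorem:main}.
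\end{proof}

\begin{remark}
Finite generation for arbitrary finite supergroup schemes in characteristic $p>2$ follows from Theorem \ref{theorem:infinitesimal} by the reduction in \cite[Theorem 5.3.3]{Dru1}, which adapts an argument from \cite{FS}. We have not reproved that reduction here.
\end{remark}

\begin{thebibliography}{MPSW}

\bibitem[ABW]{ABW}
K.~Akin, D.~A. Buchsbaum, and J.~Weyman, {\em Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem[BKN]{BKN}
B.~D. Boe, J.~R. Kujawa, and D.~K. Nakano, {\em Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6551--6590.

\bibitem[Dru1]{Dru1}
C.~M. Drupieski, {\em Cohomological finite generation for restricted Lie superalgebras and finite supergroup schemes}, Represent. Theory \textbf{17} (2013), 469--507; arXiv:1301.1951.

\bibitem[Dru2]{Dru2}
C.~M. Drupieski, {\em Cohomological finite-generation for finite supergroup schemes}, Adv. Math. \textbf{288} (2016), 1360--1432; arXiv:1408.5764.

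\bibitem[EO]{EO}
P.~Etingof and V.~Ostrik, {\em Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[FFSS]{FFSS}
V.~Franjou, E.~M. Friedlander, A.~Scorichenko, and A.~Suslin, {\em General linear and functor cohomology over finite fields}, Ann. of Math. (2) \textbf{150} (1999), 663--728.

\bibitem[FP]{FP}
E.~M. Friedlander and B.~J. Parshall, {\em Support varieties for restricted Lie algebras}, Invent. Math. \textbf{86} (1986), 553--562.

\bibitem[FS]{FS}
E.~M. Friedlander and A.~Suslin, {\em Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Gul]{Gul}
T.~H. Gulliksen, {\em A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem[Hoc]{Hoc}
G.~Hochschild, {\em Cohomology of restricted Lie algebras}, Amer. J. Math. \textbf{76} (1954), 555--580.

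\bibitem[Jan]{Jan}
J.~C. Jantzen, {\em Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, Providence, RI, 2003.

\bibitem[MPSW]{MPSW}
M.~Mastnak, J.~Pevtsova, P.~Schauenburg, and S.~Witherspoon, {\em Cohomology of finite-dimensional pointed Hopf algebras}, Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 377--404.

\bibitem[Mas]{Mas}
A.~Masuoka, {\em The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem[May]{May}
J.~P. May, {\em The cohomology of restricted Lie algebras and of Hopf algebras}, J. Algebra \textbf{3} (1966), 123--146.

\bibitem[NP]{NP}
C.~Negron and J.~Pevtsova, {\em Support for integrable Hopf algebras via noncommutative hypersurfaces}, Int. Math. Res. Not. IMRN (2023), 1882--1958; arXiv:2005.02965.

\bibitem[Tou]{Tou}
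A.~Touz\'e, {\em Connectedness of cup products for polynomial representations of $GL_n$ and applications}, Ann. K-Theory \textbf{3} (2018), 287--329.

\end{thebibliography}

\end{document}
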